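# Global classification of integrable non-evolutionary equations of even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all homogeneous polynomial systems $u_t=v_1$, $v_t=\alpha u_{2n-1}+\beta v_n+G$ with $n\ge4$ that have an infinite hierarchy of higher symmetries. Linear parts with a zero or a repeated eigenvalue are included. Apart from two families linearised by the Cole–Hopf substitution, there are exactly five such systems, all with $n=5$. They are the three tenth order systems of Mikhailov, Novikov and Wang and two relatives obtained by passing to or from potentials.

## 1 Introduction

Non-evolutionary equations of order $2n$, such as the Boussinesq equation, can be studied through the systems

$$u_t=v_1,\qquad v_t=\alpha u_{2n-1}+\beta v_n+G(u,v,u_1,v_1,\dots),\tag{1}$$

where subscripts count $x$-derivatives. Mikhailov, Novikov and Wang [1] (see also [2]) used formal recursion operators to classify the homogeneous integrable systems (1) with $n=2,3$, and found three with $n=5$. They proposed a classification in all orders as a further problem.

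The analogous problem for equations of odd order was solved by Novikov and Wang [3], and for scalar evolution equations by Sanders and Wang [4]. For two-component systems with diagonal linear part, van der Kamp [5] settled the conditions on quadratic terms. More recently, [6] gave integrability criteria in all odd orders and classified the hierarchies starting at orders 3 and 5, and [7] treated a fourth order class. These results do not cover (1). The diagonalising variables $v-\lambda u_{n-1}$ determine $u$ only after $n-1$ integrations, and no diagonal form exists if $4\alpha+\beta^2=0$. Non-polynomial equations with $n=2$ are studied in [8]. As far as we know, the even order problem has remained open.

We solve it for every $n\ge4$ and all $\alpha,\beta$. In particular, an integrable system (1) of order 8, or of order greater than 10, is always linearisable.

We work with the poles of formal multi-wave solutions. The two branches of the dispersion relation touch to high order at the origin, which forces these solutions to have many poles or none. Symmetries permit only a few poles.

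Several ingredients are borrowed. The vanishing of amplitudes on resonant manifolds is due to Zakharov and Schulman [9]. The Skolem–Mahler–Lech theorem entered the subject in [10], and our treatment of pairs of resonances resembles that of [5]. Lemma 3(a) is a counterpart of the flipping rule of affine Toda theory (see [11]).

Section 2 develops the general conditions. Section 3 contains the classification and its proof.

## 2 Formal solutions and their poles

### 2.1 Symmetries and formal solutions

Throughout, $n\ge4$, $(\alpha,\beta)\ne(0,0)$, and $G$ is a differential polynomial over $\mathbb C$ without constant or linear terms. The system is homogeneous with weights $W(u)=s+1$ and $W(v)=s+n$, where $s\ge0$ is an integer. This includes the class considered in [1]. We write $D$ for the total $x$-derivative.

A symmetry is a polynomial flow $u_\tau=S$, $v_\tau=F$, without constant terms, that commutes with (1). It may be taken homogeneous. If its order is $m$, the linear part of $S$ is $\gamma u_m+\gamma'v_{m-n+1}$.

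**Definition.** System (1) is *integrable* if it has symmetries with non-zero linear part for all $m$ in an infinite set $M$.

This is the hypothesis of [1, Theorem 1]. We discard small $m$ freely.

Let $a\ne0$ and $b$ be the roots of $\lambda^2=\beta\lambda+\alpha$. Until Section 3.4 we assume $a\ne b$. Put $c_m(\lambda)=\gamma+\gamma'\lambda$, and call $\lambda\in\{a,b\}$ *active* if $c_m(\lambda)\ne0$ for infinitely many $m\in M$. At least one root is active.

A *mode* $\lambda(\xi)$ has type $\lambda\in\{a,b\}$, momentum $\xi$ and frequency $\lambda\xi^n$. Take modes $\lambda_i(\xi_i)$ with independent momenta, allowing at most one of type $0$. Introduce commuting symbols $e_i$ with

$$e_i^2=0,\qquad\partial_xe_i=\xi_ie_i,\qquad\partial_te_i=\lambda_i\xi_i^ne_i.$$

We solve (1) by $u=\phi_x$, $v=\phi_t$, where $\phi=\sum_I\phi_I\prod_{i\in I}e_i$ and $\phi_i=1$. With $X_I=\sum_{i\in I}\xi_i$ and $T_I=\sum_{i\in I}\lambda_i\xi_i^n$, this gives

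$$P_I\phi_I=G_I,\qquad P_I=(T_I-aX_I^n)(T_I-bX_I^n).\tag{2}$$

Here $G_I$ is a sum over partitions of $I$ into at least two blocks $J$. Each term is polynomial in the momenta and linear in the pair $(X_J\phi_J,T_J\phi_J)$ for every block.

Since $P_I\ne0$ for $|I|\ge2$, the $\phi_I$ are rational functions, homogeneous of degree $-(|I|-1)s$. The term of $G_I$ with single-mode blocks is the symbol of the part of $G$ of degree $|I|$. It is divisible by $\prod\xi_i$ and depends on $\lambda_i$ only through $\lambda_i\xi_i^n$.

A solution of the linearised system is determined by its single-mode terms. If these are multiplied by $f_i$, then $\phi_I$ is multiplied by $\sum_{i\in I}f_i$. Applying this to a symmetry gives

$$X_IH_I\phi_I=S_I,\qquad H_I=\sum_{i\in I}c_m(\lambda_i)\xi_i^m-\gamma X_I^m-\gamma'X_I^{m-n}T_I,\tag{3}$$

where $S_I$ is formed from the nonlinear part of $S$ as $G_I$ is from $G$.

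A symmetry with zero linear part therefore vanishes on all these solutions. For $\alpha\ne0$ its lowest symbol is then zero, so integrability just means that the symmetry algebra is infinite dimensional.

Suppose that an irreducible hypersurface other than $X_I=0$ is a pole of $\phi_I$ but of no $\phi_J$ with $J\subsetneq I$. By (2) and (3) there is a type $\lambda_0$ such that, on this hypersurface,

$$T_I=\lambda_0X_I^n,\qquad\sum_{i\in I}c_m(\lambda_i)\xi_i^m=c_m(\lambda_0)X_I^m\quad(m\in M).\tag{4}$$

### 2.2 Resonances

We use two published results.

* **Skolem–Mahler–Lech theorem** (SML) [12]. In characteristic zero, suppose that $\sum\gamma_jz_j^m=0$ for infinitely many $m$. Then this holds on an arithmetic progression containing infinitely many of those $m$. Consequently, after refining the progression, each subsum over a class of $z_j$ whose ratios are roots of unity vanishes.
* **Five roots of unity** [13]. Five roots of unity with zero sum form either a regular pentagon, or an equilateral triangle and an antipodal pair.

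For two modes we denote the momenta by $x,y$, and put $X=x+y$, $z=x/y$, $Q=x^2+xy+y^2$ and $\omega=e^{2\pi i/3}$. Homogeneous functions are also regarded as functions of $z$, by setting $y=1$.

**Lemma 1.** *Let $x^n+y^n=X^n$ and $xyX\ne0$. If the ratio of two of $x,y,X$ is a root of unity, then $Q=0$ and $n\equiv\pm1\pmod 6$. The same conclusion holds if $x^m+y^m=X^m$ for infinitely many $m$.*

*Proof.* Scale those two numbers to be roots of unity. The third is $1+\zeta$ times a root of unity, where $\zeta\ne-1$ is a root of unity. Every conjugate of $\zeta$ satisfies $|1+\zeta|^n\le2$, so $\zeta$ has order 3. Hence $|x|=|y|=|X|$ and $Q=0$, and substitution gives the congruence. The last assertion follows by SML. ∎

**Lemma 2.** *Let $|I|=k\ge3$, and let $Z$ be an irreducible component of $T_I=\lambda_0X_I^n$.*

(i) *If $Z$ is not a hyperplane, and $\lambda_0$ or some $\lambda_i$ is active, then $Z$ is not a pole of $\phi_I$.*

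(ii) *If $Z$ is a hyperplane, then $k=3$ and $Z$ is a simple component. Either it is a* special line *$\xi_i+\xi_j=0$, with $\lambda_i+(-1)^n\lambda_j=0$ and $\lambda_0$ the type of the third mode, or $\lambda_0=0$, the types are $(a,a,0)$ and $Z$ is a factor of $\xi_1^n+\xi_2^n$.*

Lines of the second sort that are not special are called *extra*.

*Proof.* (i) The equation of $Z$ involves every $\xi_i$, except a variable with $\lambda_i=\lambda_0=0$, which may be dropped. So if $Z$ were a pole, (4) would apply.

On $Z$ the functions $\xi_i,X_I$ are pairwise non-proportional. Choose a derivation for which their logarithmic derivatives are distinct. The Wronskian of their $m$-th powers is their product times a polynomial in $m$, whose leading coefficient is a Vandermonde determinant. Thus these powers are linearly independent for large $m$, and (4) contradicts activity.

(ii) On $Z$ the $k+1$ forms $\xi_i,X_I$ span a space of dimension $k-1$. Take representatives of the non-zero proportionality classes, and extend any one of them to a basis. Three directional derivatives then kill the $n$-th powers of all the others without killing its own. These powers are therefore independent, so each class cancels separately in $T_I-\lambda_0X_I^n$.

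If at least three coefficients are non-zero, this requires two independent relations involving at most two forms each. They must span the relation $X_I=\sum\xi_i$. Hence $k=3$ and the line is special. Otherwise we are in the second case. Simplicity follows by differentiation. ∎

Write $\phi_{\lambda\mu}(x,y)$ for the coefficient of the pair $\lambda(x),\mu(y)$, and $\Pi_{\lambda\mu}$ for its set of poles $z\in\mathbb C^*$. These poles have order at most two.

The point $-1$ can be a pole only if $\lambda+(-1)^n\mu=0$. In that case put $\Pi'_{\lambda\mu}=\Pi_{\lambda\mu}\cup\{-1\}$, and otherwise $\Pi'_{\lambda\mu}=\Pi_{\lambda\mu}$. Since $\phi_{\lambda\lambda}$ is symmetric, its order at $X=0$ is congruent to $s$ modulo 2.

Any other pole in $\mathbb C^*$ is a *fusion* $\lambda(x)+\mu(y)\to\lambda_0(X)$. It is *pure* if the three types agree. Pure fusions of an active type lie on $Q=0$, by (4) and Lemma 1.

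For $\mu\ne0$, the polynomial $P$ has a simple zero at $x=0$ and the symbol is divisible by $x$. Changing the first type alters both by $O(x^n)$. Hence

$$\phi_{a\mu}(0,y)=\kappa_\mu y^{-s},\qquad\Delta_\mu:=\phi_{a\mu}-\phi_{b\mu}=\chi_\mu x^{n-1}y^{1-n-s}+O(x^n).\tag{5}$$

We define $\kappa_0$ in the same way whenever $\phi_{a0}$ is regular at $x=0$. From (5) we obtain **the count**: *if $\Delta_\mu$ is non-zero and regular at $y=0$, it has at least $n-1+s$ poles in $\mathbb C^*$, with multiplicity.*

### 2.3 Conditions from three modes

Suppose $Z$ is a pole of $\phi_J$ on which $X_J\ne0$ and $T_J=\lambda_4X_J^n$. Add a *test mode* $\lambda(\xi_1)$, and suppose that no other proper subset of $J\cup\{1\}$ has a pole on $Z$. Let mode 4 be $\lambda_4(X_J)$.

The function $(T_J-\lambda_4X_J^n)\phi_J$ is regular along $Z$. So in (2) the block $J$ may be replaced by $\phi_J$ times mode 4, which gives

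$$\phi_{J\cup\{1\}}-\phi_J\phi_{14}\quad\text{is regular along }Z.\tag{6}$$

**Lemma 3.** *Let modes 2, 3 fuse to mode 4 along a line $\ell$, with a pole of order $e$. Suppose one of the modes 1, 2, 3 has an active type.*

(a) *If $\phi_{14}$ has a pole of order $e''$ at a point of $\ell$, then another polar line of $\phi_{123}$ passes through that point. If $\xi_1\ne0$ there and only one such line passes, of order $e'$, then $e+e''-1\le e'\le2$. In particular, if no polar extra line intervenes,*
$$\xi_4\Pi_{\lambda\lambda_4}\subset\xi_2\Pi'_{\lambda\lambda_2}\cup\xi_3\Pi'_{\lambda\lambda_3}.$$

(b) *If $\phi_{12},\phi_{13}$ are regular at $\xi_1=0$, then*
$$k_{\lambda_4}\xi_4^{-j}=k_{\lambda_2}\xi_2^{-j}+k_{\lambda_3}\xi_3^{-j}\tag{7}$$
*holds with $k=\kappa$, $j=s$. If both test types satisfy the hypotheses, it also holds with $k=\chi$, $j=n-1+s$.*

*Proof.* By Lemma 2, the poles of $\phi_{123}$ are the polar lines of pairs, the special lines and the extra lines. On a special line $X_{12}$ and $T_{12}$ vanish, so $G_{123}$ has at most a simple pole there. Thus $e'\le2$.

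(a) The first assertion follows from the leading Laurent coefficient of (6) along $\ell$. For the second, use $\ell$ and the other line $\ell'$ as local coordinates. The polar line of $\phi_{14}$ is $\ell'+c\ell$ with $c\ne0$. The coefficient of $\ell^{-1}$ in $\phi_{23}\phi_{14}$ therefore has a pole of order $e+e''-1$ in $\ell'$.

(b) The difference in (6) is regular at the point $\ell\cap\{\xi_1=0\}$. At $\xi_1=0$ the test mode gives a solution of the linearised system, so

$$\phi_{123}=(\kappa_{\lambda_2}\xi_2^{-s}+\kappa_{\lambda_3}\xi_3^{-s})\phi_{23}.$$

Hence the difference of the two sides of (7), multiplied by $\phi_{23}$, is regular on $\ell$.

For $\chi$, subtract the solutions for the two test types and divide by $\xi_1^{n-1}$. The test type enters (2) only at order $\xi_1^n$, so the same argument applies. ∎

For a pure fusion on $Q=0$ and even $j$, equation (7) forces $k_\lambda=0$.

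### 2.4 The quadratic terms determine the system

**Lemma 4.** *Let two systems (1) have the same $s$ and the same linear and quadratic terms. Suppose that each has the same functions $\phi_I$ as some integrable system. If $b=0$, suppose also that $a$ is active for both, or that $0$ is active for both and the pair coefficients are constant. Then the systems coincide.*

*Proof.* Let $\Gamma$ be the lowest part of their difference, of degree $k\ge3$. Its symbol $\Gamma_I$ has degree at most $2n$ and is divisible by $\prod\xi_i$. The two functions $\phi_I$ differ by $\Gamma_I/P_I$.

Let $I$ contain both types. By Lemma 2, $\Gamma_I$ is divisible by the nonlinear factors of $P_I$. Their product has degree at least $2n-2$, unless $b=0$ and $k=3$. Outside that case, $\Gamma_I=0$.

Now let $b=0$ and $k=3$. If $0$ is active and the pair coefficients are constant, (4) excludes poles on the extra lines, and again $\Gamma_{aa0}=0$. If $a$ is active, then

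$$\frac{\Gamma_{aaa}}{P}=\frac{c\,\xi_1\xi_2\xi_3}{(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)},$$

while $\Gamma_{aa0}/P$ is a polynomial in $\xi_3$ of degree at most $n-2$. The two agree modulo $\xi_3^n$. The coefficient of $\xi_3^{n-1}$ gives $c=0$, so both vanish.

The symbols with a single type are now divisible by $\prod\xi_i^n$, and so vanish. For $b\ne0$ this gives $\Gamma=0$. For $b=0$ it shows that each monomial of $\Gamma$ contains two factors that are derivatives of $v-au_{n-1}$. Its weight would exceed $W(G)=2n+s$. ∎

**Lemma 5.** *If $\phi_{ab}$ has no poles, all pair coefficients equal one constant $\kappa$, which is zero if $s>0$.*

*Proof.* We have $\phi_{ab}=\kappa$. By (5), $\phi_{aa}=\kappa+c\,x^ny^n/P$, with $c=0$ if $s>0$.

Suppose $c\ne0$. Then there are fusions $aa\to b$, so $a$ is active by (4). There are also pure fusions, so $n$ is odd by Lemma 1. Equation (7) with $j=n-1$ gives $\chi_a=0$, which contradicts $c\ne0$. For $b\ne0$ the same argument applies to $\phi_{bb}$. ∎

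## 3 Integrable equations of order $2n\ge8$

### 3.1 The list

**Theorem.** *Let $n\ge4$ and $G\ne0$. System (1) is integrable if and only if, up to rescaling, it is one of the following.*

**(I)** *For any $n,\alpha,\beta$, with $W(u)=1$:*
$$u_t=v_1,\qquad v_t=\alpha(D+u)^{2n-1}u+\beta(D+u)^nv-v^2.$$

**(II)** *For any $n$, with $\alpha=0$ and $W(u)=1$:*
$$u_t=v_1,\qquad v_t=(D+u)^nv-v\,(D+u)^{n-1}u.$$

**(III)** *For $n=5$, with $\alpha=\frac9{64}$, $\beta=1$, $W(u)=2$ and $w=v+\frac18u_4+2uu_2+\frac{32}{15}u^3$:*
$$u_t=v_1,\qquad w_t=\tfrac98w_5+6uw_3+6u_1w_2+4u_2w_1+\tfrac{32}5u^2w_1,$$
*or the system with $W(u)=1$ satisfied by the potentials of $u,v$.*

**(IV)** *For $n=5$, with $W(u)=1$ and $u_t=v_1$:*
$$\begin{aligned}v_t={}&-\tfrac1{54}u_9+v_5+\tfrac56u_1u_7+\tfrac53u_2u_6+\tfrac52u_3u_5+\tfrac{25}{12}u_4^2-5u_3v_1-\tfrac{15}2u_2v_2-10u_1v_3\\&-\tfrac{45}4u_1^2u_5-\tfrac{75}2u_1u_2u_4-\tfrac{75}4u_1u_3^2-\tfrac{75}4u_2^2u_3+\tfrac{45}2u_1^2v_1+\tfrac{225}4u_1^3u_3+\tfrac{675}8u_1^2u_2^2-\tfrac{405}{16}u_1^5,\end{aligned}$$
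*or the system with $W(u)=2$ satisfied by $u_1,v_1$.*

**(V)** *For $n=5$, with $\alpha=0$, $\beta=1$, $W(u)=2$ and $w=v-u_4+20uu_2+15u_1^2-\frac{80}3u^3$:*
$$u_t=v_1,\qquad w_t=-6u_3w-2u_2w_1+96uu_1w+16u^2w_1.$$

We first check that these systems are integrable. Put $u=\psi_x/\psi$ and $v=\psi_t/\psi$.

System (I) comes from $\psi_{tt}=\alpha\psi_{2n}+\beta\psi_{nt}$ and has the symmetries $\psi_\tau=\psi_m$. Its formal solution is $\phi=\log(1+\sum e_i)$, so all $\phi_I$ are constant.

System (II) comes from $\psi_t=\psi_n+w\psi$, $w_t=0$, and has the symmetries $\psi_\tau=\partial_t^k\psi$. Its pair coefficients are
$$\phi_{aa}=-1,\qquad\phi_{a0}=-1+\frac{y^n}{X^n-x^n}.$$

The displayed systems (III)–(V) and their hierarchies, whose orders are all odd, are due to [1, Section 3.3]. For (V) see also [14].

The operators $\partial/\partial u$ and $\partial/\partial v$ turn a symmetry of (IV) into one of even order. So its higher symmetries involve only derivatives of $u,v$, and pass to the differentiated system.

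In (III) both $u$ and $v$ are conserved densities. The components of a symmetry are therefore conserved densities of odd weight, and such densities are total derivatives. Indeed, the lowest symbol of a density, multiplied by $T_I$, vanishes on $X_I=0$. The symbol itself then vanishes there, except possibly for two modes of equal type. In that case it is symmetric of odd degree and vanishes too. Thus the symmetries pass to the potentials.

It remains to prove necessity.

### 3.2 The case $\alpha(4\alpha+\beta^2)\ne0$

**Proposition 1.** *In this case an integrable system with $G\ne0$ is (I), (III) or (IV).*

*Proof.* If $\phi_{ab}$ has no poles, Lemmas 5 and 4 give (I). Assume that it has poles.

**Step 1. The function $\phi_{ab}$ has a fusion.** Otherwise $\Pi_{ab}=\{-1\}$, so $n$ is even and $a=-b$. By the count, both $\phi_{aa}$ and $\phi_{bb}$ have poles.

Let $a$ be active. The poles of $\phi_{aa}$ are then fusions $a(p)+a(q)\to b(1)$, with $p+q=1$ and $p^n+q^n=-1$. Testing with type $b$ gives $\Pi_{bb}\subset\{-p,-q\}$. This set is invariant under inversion, and $\{p,q\}\ne\{-1,2\}$, so $pq=1$.

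Hence $\Pi_{aa}=\Pi_{bb}=\{\omega,\bar\omega\}$. The count gives $n\le7$, and $p^n+q^n=-1$ gives $n=4$.

Write $\phi_{ba}=N(z)/(1+z)^2$, where $N=\sum N_jz^j$ has degree at most $2-s$. The polynomial $Q^2\phi_{aa}$ is palindromic of degree $4-s$. By (5) it equals $N(1+2z^2)$ modulo $z^3$.

* If $s=2$, then $N_0=2N_0$.
* If $s=1$, then $N_1=2N_0$. Interchanging the types gives $N_0=2N_1$.
* If $s=0$, then (7) gives $\kappa_b=2\kappa_a$ and $\chi_b=-2\chi_a$, and the same with $a,b$ interchanged. So $\kappa=\chi=0$ and $N=N_1z$. The congruence now holds modulo $z^4$, and the palindromic condition gives $N_1=2N_1$.

In each case $N=0$, a contradiction.

**Step 2. The possible triangles.** Interchanging types if necessary, we have a fusion $a(-p)+b(1)\to a(q)$ with $p+q=1$.

Say that a fusion has *kind A* if it involves two modes of type $a$ and one of type $b$. Scaling the $b$-momentum to 1 defines its *triangle* $\{p,q\}$. For $aa\to b$ and $ab\to a$ respectively,

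$$b/a=p^n+q^n\qquad\text{or}\qquad b/a=q^n-(-p)^n.\tag{8}$$

By (4), the same formulas with exponent $m$ give $c_m(b)/c_m(a)$. In particular $a$ is active. *Kind B*, with triangle $\{p',q'\}$, is defined by interchanging the types.

Testing our fusion with type $b$ at $\xi_1=-q/p$ gives

$$p^2/q\in\Pi'_{ab}\qquad\text{or}\qquad-q/p\in\Pi'_{bb}.\tag{9}$$

If $b$ is active, apply SML to two triangles of the same kind and group the terms by modulus. Their side lengths agree, so they are equal or complex conjugate.

*Suppose kind B occurs.* Then $(\pm p^m\pm q^m)(\pm p'^m\pm q'^m)=1$ for infinitely many $m$. By SML this becomes, on a suitable progression, an identity in the group ring of a free abelian group, whose units are monomials. So $\zeta=q/p$, $\zeta'=q'/p'$ and $pp'$ are roots of unity.

The equation $1+\zeta+\zeta'+\zeta\zeta'=1/(pp')$ is a vanishing sum of five roots of unity.

* A pentagon makes $\zeta,\zeta'$ primitive fifth roots with $\zeta'\ne\zeta^{\pm1}$.
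* If the right side belongs to the antipodal pair, both are primitive cube roots.
* Otherwise $\zeta'=-\zeta^{\pm1}$ and $\zeta$ has order 12.

With $\theta=|\arg p|$ and $\theta'=|\arg p'|$, we obtain
$$\{\theta,\theta'\}=\{36^\circ,72^\circ\},\quad\{60^\circ,60^\circ\}\quad\text{or}\quad\{15^\circ,75^\circ\}.$$

*Suppose kind B does not occur.* If $b$ is active, either alternative in (9) gives $|p|=|q|$. (The value $p^2/q=-1$ gives $pq=1$.) If $b$ is not active, (4) makes $q/p$ a root of unity for every triangle.

Thus $q=\bar p$ in all cases. By (8), we cannot have $n$ even and $a=-b$, so $-1\notin\Pi'_{ab}$. The pair $\{60^\circ,60^\circ\}$ now violates (9).

Without kind B, the set $\Pi_{ab}$ lies on $\operatorname{Re}z=-\frac12$. The first alternative in (9) then gives $\theta=45^\circ$. The second gives $\theta=0$ or $30^\circ$, by Lemma 1.

The triangle is unique even when $b$ is not active. For $\theta=0,30^\circ,45^\circ$, the number $|b/a|^2$ equals respectively $4^{1-n}$, $3^{1-n}$, and $2^{1-n}$ or $2^{2-n}$. These are distinct, so all poles of $\phi_{ab}$ have one triangle. Testing a fusion $aa\to b$ with type $a$, and comparing moduli, shows that it has this triangle too.

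**Step 3. Multiplicities and parity.** The points of $\Pi_{ab}$ have modulus $|p|$. Their arguments are $180^\circ\pm\theta$ and, if kind B occurs, $180^\circ\pm\theta'$.

Test a pure fusion with the other type. One of its momentum ratios is then a ratio of two points of $\Pi_{ab}$, hence a root of unity. By Lemma 1 it lies on $Q=0$, the number $n$ is odd, and two points of $\Pi_{ab}$ differ in argument by $60^\circ$. This requires $\theta=30^\circ$ or $\{\theta,\theta'\}=\{15^\circ,75^\circ\}$.

The first alternative in (9) holds only for $\theta=36^\circ,45^\circ,72^\circ$, and then the second fails. So Lemma 3(a) gives $2e-1\le2$ for this pole. The same holds for kind B, and all poles of $\phi_{ab}$ are simple.

In the test of a pure fusion only one other polar line passes through the point, so pure poles are simple as well. A fusion $aa\to b$ can be double only if $(q/p)^{n-1}=1$, and likewise for $bb\to a$.

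If $n$ were even, (8) would allow only one fusion of each kind, up to the order of its incoming modes. Then $\phi_{aa}$ would have no poles and $\phi_{ab}$ at most two, contrary to the count. Hence $n$ is odd.

**Step 4. If $s$ is even, then $\kappa=\chi=0$. Without kind B, $\theta=30^\circ$.** For even $j$, equation (7) for the fusions $ab\to a$, $aa\to b$ and $aa\to a$ reads

$$k_b=\pm(q^{-j}-p^{-j})k_a,\qquad k_b=(p^{-j}+q^{-j})k_a,\qquad k_a=0.\tag{10}$$

The two signs correspond to the poles $-p$ and $-q$.

First assume that kind B does not occur, and suppose that $\phi_{\mu\mu}$ has no fusion. The count forces $n=5$, $s=0$ and $\chi_\mu\ne0$. It also forces both poles $-p,-q$ and a double pole at $-1$.

For $\mu=b$ this contradicts (10). For $\mu=a$, we have $\phi_{aa}=\kappa_a+cz/(1+z)^2$, so the function $z^3/((1+pz)(1+qz))$ must be stationary at $-1$. Its logarithmic derivative there is $-3-p/q-q/p\ne0$.

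So both $\phi_{aa}$ and $\phi_{bb}$ have fusions. That of $\phi_{bb}$ is pure, so $\theta=30^\circ$ and both $-p,-q$ are poles. Now (10) gives $k=0$.

Next assume that kind B occurs and $k\ne0$. Then $k_ak_b\ne0$, so $j\ne0$. By (10) and its analogue for kind B, $\phi_{aa}$ has no fusion and $\phi_{ab}$ has at most two poles. The count forces $n=5$ and $s=0$. But then $\kappa=0$, which gives $\Delta_a$ a further zero at infinity, a contradiction.

**Step 5. The three remaining configurations.** Put
$$\Phi_{\lambda\mu}=\phi_{\lambda\mu}\quad(s=0),\qquad\Phi_{\lambda\mu}=xyX^{s-2}\phi_{\lambda\mu}\quad(s\ge1).$$

These functions have degree zero and vanish at $z=0,\infty$. At $-1$, the function $\Phi_{\lambda\lambda}$ has at most a double pole, and $\Phi_{ab}$ has at most a simple pole, possible only for $s=1$.

By (5) and Step 4, the non-zero function $\Delta=\Phi_{ab}-\Phi_{bb}$ is $O(z^n)$. It therefore has at least $n+1$ poles.

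*The case $\theta=30^\circ$.* Here $\Delta$ has at most six poles. So $n=5$, and $\Delta$ is a multiple of $z^5/((1+z)^2Q(1+3z+3z^2))$. Its leading polar coefficients at $-1$ and $\omega$ determine $\Phi_{bb}$. Up to a common factor,

$$\Phi_{bb}=\frac{z(1+z^2)}{(1+z)^2Q},\qquad\Phi_{ab}=\frac z{1+3z+3z^2}.$$

The value $s=2$ contradicts $\kappa_b=0$, and $s\ge3$ contradicts $\Phi_{ab}(-1)\ne0$. By (8), $b/a=-\frac19$, so $\alpha/\beta^2=\frac9{64}$.

In the other two cases put $\rho=1/(pq)=p'q'$ and
$$E=(1+\rho z+\rho z^2)(1+z+\rho z^2).$$
The two factors vanish at the possible poles of $\phi_{ab}$ of kinds A and B.

*The case $\{36^\circ,72^\circ\}$.* Equations (8) for the two kinds give $4\cos n\theta\cos n\theta'=1$, which excludes $n=5$. Double fusions require $n\ge11$ and allow only ten poles. So $n=7$, and

$$\Delta=\frac{cz^7}{(1+z)^2(z-\zeta')(z-1/\zeta')E}.$$

Symmetry of $\Phi_{bb}$, together with $\zeta'^5=1$, gives $E(\zeta')=E(1/\zeta')$. At $z=\zeta'^{\pm1}$ we have $\rho=z/(1+z)^2$, so $E=(1+2z)Q^2/(1+z)^3$. The condition becomes $(\zeta'-1)(2\zeta'^2+3\zeta'+2)=0$, which is false.

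*The case $\{15^\circ,75^\circ\}$.* Here $\rho^2=4\rho-1$. Double fusions require $n\ge13$ and allow only twelve poles, so all fusions are simple. Put $L=(1+z)^2Q\,(1+(\rho-2)z+z^2)$. Then $L\Phi_{bb}$ is $z$ times a palindromic quartic, and multiplication shows that

$$L/E=1-z^2+2\rho z^4+O(z^5).\tag{11}$$

Write $\Phi_{ab}=zN/((1+z)E)$ with $\deg N\le3$. Equating the coefficients of $z^2$ and $z^4$ in $L\Phi_{ab}$ gives $N_0-N_1-N_2+N_3=0$. For $s\ne1$ this means $\Phi_{ab}=z(N_0+N_3z^2)/E$.

For $s\ge1$ we have $\kappa_b=N_0$ and $\kappa_a=N_3/\rho^2$. For odd $s$, (7) gives $\kappa_b=(p^{-s}+q^{-s})\kappa_a$.

* The value $s=2$ is excluded by $\kappa=0$.
* For $s\ge3$, the zero of $\Phi_{ab}$ at $-1$ forces $N_3=-N_0$ and $s=3$. This contradicts $N_0=(\rho-3)N_3$.
* For $s=1$ we get $N_3=\rho N_0$.

Consequently $s\le1$, and

$$\Phi_{ab}=\frac{z^2}E\Big(c_0(z^{-1}+\rho z)+c_1h(z)\Big),\qquad h=z\ \ (s=0),\qquad h=\frac{1-z}{1+z}\ \ (s=1).$$

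To show $c_1=0$ we compare residues. Let $[1,2]=-[2,1]$ be the residue of $\Phi_{12}$ with respect to $\log(\xi_1/\xi_2)$. Formula (6) also holds with $\Phi$ in place of the pair coefficients, after multiplying $\phi_{123}$ by $(\xi_1\xi_2\xi_3/X_{123})^s$. At a point where only the lines of the pairs $12$ and $23$ can be polar, it gives
$$[1,2]\,[12,3]=[2,3]\,[1,23],$$
where $12$ and $23$ denote the fused modes.

Let $a_j=a(e^{ij\theta})$ and $b_j=b(2\cos\theta\,e^{ij\theta})$, with indices modulo 24. The relevant fusions, up to a shift of all indices, are

$$a_{\pm11}+b_0\to a_{\pm1},\quad a_{\pm7}+b_0\to b_{\pm2},\quad a_4+a_{-4}\to a_0,\quad b_5+b_{-5}\to a_0.$$

Put $A_\pm=[a_{\pm11},b_0]$, $C_\pm=[a_{\pm7},b_0]$, $r_a=[a_8,a_0]$ and $r_b=[b_{10},b_0]$. The triples $(a_{\pm11},b_0,b_{\mp10})$ and $(b_0,a_{\pm7},a_{\pm15})$ give

$$A_\pm^2=-r_ar_b,\qquad C_\pm A_\mp=\pm r_aA_\pm.$$

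One of $A_\pm$ is non-zero, so $C_+=-C_-\ne0$. In particular we may name the types so that $\theta=15^\circ$.

The involution $z\mapsto1/(\rho z)$ interchanges the two poles of kind B. It preserves $z^2/E$ and $z^{-1}+\rho z$, and reverses logarithmic residues. So $c_1h$ takes equal values at the two poles. Since $h$ is injective, $c_1=0$.

By (11), $L\Phi_{ab}$ is now proportional to $z+(\rho-1)z^3+\rho z^5+O(z^6)$. As $\rho\ne1$, the zero of $\Delta$ has order exactly five. Thus $n=5$, $b/a=26-15\sqrt3$ and $\alpha/\beta^2=-\frac1{54}$.

In both surviving cases, the numerators of $\Phi_{aa}$ and $\Phi_{bb}$ have at most three coefficients, which (5) determines. So for each $s\in\{0,1\}$ the quadratic terms are unique up to a factor. The systems (III) and (IV) are integrable, have these linear parts and weights, and differ from (I). They therefore have these quadratic terms, and Lemma 4 finishes the proof. ∎

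### 3.3 The case $\alpha=0$

**Proposition 2.** *In this case an integrable system with $G\ne0$ is (I), (II) or (V).*

*Proof.* Take $a=1$ and $b=0$. The function $\phi_{a0}$ is regular at $y=0$. It may have a pole at $x=0$, and simple fusions $a(-p)+0(1)\to a(q)$ with $q^n=(-p)^n$. If it has no poles, Lemma 5 applies and we pass to Step 5.

Otherwise $a$ is active. For a fusion this follows from (4). If $c_m(0)\ne0$, then $H$ has a simple zero at $x=0$, and (3) excludes a pole there.

When the pole at $x=0$ occurs, write its leading term as $\pi_dy^d/x^J$, where $J=d+s$.

**Step 1. Extra lines.** Suppose $\phi_{a0}$ has a fusion, or a pole at $x=0$ with $d\ge1$. We claim that an extra line that is not a pole of $\phi_{aa}$ is not a pole of $\phi_{aa0}$.

Label the modes $2,3,0$, and suppose that the residue $R(\xi_2,\xi_0)$ on such a line is non-zero. Add a test mode of type $a$. By Lemma 2, each polar hyperplane of $\phi_{1230}$ involves at most two variables. By (6), the residue of $\phi_{1230}$ is
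$$R\,\phi_{a0}(\xi_1,\xi_2+\xi_3+\xi_0).$$

A fusion would give this residue a pole lying in no other polar hyperplane, which is impossible.

In the other case, the leading coefficient of $\phi_{1230}$ at $\xi_1=0$ is $\pi_d\xi_0^d\phi_{230}$, because it obeys the same recursion (2). Comparing the two expansions gives $\xi_0^d=(\xi_0+\xi_2+\xi_3)^d$. This is false since $\xi_2+\xi_3\ne0$.

**Step 2. A pole at $x=0$ excludes all fusions that are not pure.** The function $\phi_{aaa}$ is regular along $\xi_1=0$. So Lemma 3(a) excludes $aa\to0$.

Suppose there is a fusion $a0\to a$ of modes 2, 3, and add a test mode of type $a$. By (6), the leading coefficient of $\phi_{123}$ at $\xi_1=0$ has a pole on the fusion line. Only these two polar lines meet there, so the residue on the fusion line has a pole at $\xi_1=0$. But this residue is a multiple of $\phi_{aa}(\xi_1,\xi_4)$, which is regular at $\xi_1=0$.

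**Step 3. Suppose $\phi_{a0}$ has a fusion.** Its poles lie on $\operatorname{Re}z=-\frac12$. A pure fusion, tested with type $0$, would give $q/p=e^{\pm i\pi/3}$ and hence $3\mid n$. This contradicts Lemma 1, so there are no pure fusions.

Suppose a fusion $aa\to0$ occurs. Testing it with type $a$ and comparing moduli shows that all fusions have one triangle. Then $n$ is odd and $\zeta=q/p$ satisfies $\zeta^n=-1$. The count gives $n=5$ or $7$, so $\zeta$ has order 10 or 14.

Test $a(-p)+0(1)\to a(q)$ with type $a$ at $\xi_1=q\zeta$. By Step 1, we need $\zeta^2=-1$ or $-\zeta^2\in\{-1,\zeta^{\pm1}\}$. Neither holds.

So $\phi_{aa}$ can have a pole only at $-1$.

* A double pole is excluded by Lemma 3(a) at $\xi_1=-q$. By Step 1, only a simple polar line passes through that point.
* A simple pole means $s=1$ and $\phi_{aa}=c/X$. Then (7) gives $\kappa_0=c/(pq)$, so $\phi_{a0}$ has at most two poles, contrary to the count.

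Hence $\phi_{aa}$ is a constant $\kappa$. The count gives $s=0$ and $\phi_{a0}=\kappa+cy^n/(X^n-x^n)$. By (7), $\kappa_0=\kappa+c=0$. After rescaling, these are the pair coefficients of (II).

**Step 4. Suppose $\phi_{a0}$ has a pole at $x=0$.** Then $\phi_{a0}=x^{-s}\pi(y/x)$ for a polynomial $\pi$ of degree $d$. Let $k$ and $e$ be the pole orders of $\phi_{aa}$ at $X=0$ and $Q=0$.

Apply Lemma 3(a) to three modes of type $a$ at $(\xi_1,\xi_2,\xi_3)=(-\omega,\omega,\bar\omega)$. The only other possible polar line is special, so $e\le1$. By (5),

$$\phi_{aa}(1,y)=\pi(y)+O(y^{n-1}),\qquad n-1\le k+2e+d.\tag{12}$$

We claim that $d\ge2$ implies $d=2$, $s=0$ and $n$ odd. By Step 1, $\phi_{aa0}(x,y,\xi_0)$ is a polynomial in $\xi_0$. Let $\Lambda(x,y)$ be the coefficient of $\xi_0^{2d-1}$ in
$$\phi_{aa0}-\phi_{a0}(x,\xi_0)\phi_{a0}(y,\xi_0).$$

It is symmetric of odd degree $1-2J$. By (6) it is regular at $Q=0$, since $2d-1>d$. Again by (6), its polar part at $x=0$ is $d\pi_d^2x^{1-J}y^{-J}$. At $X=0$ it has at most a simple pole, and none if $n$ is even.

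Subtract this polar part. The remainder has a pole of order exactly $J$ at $y=0$, and at most one other pole, which is simple. Thus $2J-1\le J+1$, and $2J-1\le J$ if $n$ is even. This proves the claim.

Now (12) excludes even $n$. If $e=0$, it forces $n=5$, $k=d=2$ and $\phi_{aa}=\kappa+cy/(1+y)^2$. The cubic Taylor coefficient then contradicts (12).

So $e=1$. For even $s$, (7) gives $\chi_a=0$, which improves (12) by one order. For either parity of $s$ we obtain $n=5$. Write $\pi=\sum\pi_jy^j$.

For even $s$, the palindromic polynomial $(1+y)^2Q\phi_{aa}$ of degree $4-s$ equals
$$\pi\,(1+3y+4y^2+3y^3+y^4)\pmod{y^5}.$$
If $s=0$, then $\pi_0=\kappa_a=0$ by (7), and $3\pi_1+4\pi_2=\pi_1+\pi_2=0$. If $s\ge2$, then $3\pi_0+4\pi_1=\pi_0+3\pi_1=0$. Either way $\pi=0$, a contradiction.

For odd $s$, the polynomial $(1+y)Q\phi_{aa}$ of degree $3-s$ equals
$$(\pi_0+\pi_1y)(1+2y+2y^2+y^3)\pmod{y^4}.$$
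Thus $\pi$ is a multiple of $2-y$, the polynomial is the same multiple of $2+3y+2y^2$, and $s=1$. The pair coefficients are unique up to a factor, so they are those of (V).

**Step 5. The term invisible to pairs.** The pair coefficients are now those of the linear system, (I), (II) or (V). They determine the quadratic terms, except for a multiple of $(v-u_{n-1})^2$ when $s=0$. For $s>0$, Lemma 4 ends the proof.

Let $s=0$. Put $w=v-u_{n-1}$ for the linear system, and $w=v-(D+u)^{n-1}u$ for (I) and (II). On our formal solutions $w$ is divisible by the symbol $e_i$ of the mode of type $0$, so $w^2=0$. Adding $cw^2$ to $G$ therefore changes no $\phi_I$. By Lemma 4, our system is one of the three with $cw^2$ added. We must exclude $c\ne0$.

*The linear case.* The system is $u_t=u_n+w_1$, $w_t=cw^2$. The variation $R$ of $w$ under a symmetry satisfies $D_tR=2cwR$. Considering the highest derivative of $u$ shows that $R$ depends on $w$ alone.

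Put $Y=1/w$, so that $Y_t=-c$. Then $Y^2R$ is independent of $Y$ and polynomial in $Y_1,Y_2,\dots$. Since $R$ is polynomial in $w$ and its derivatives, $R$ is a combination of $w^2$ and $w_1$. It vanishes for large $m$.

Hence $D_tS=D^nS$. The part of $S$ of highest total degree is independent of $Y$, and so independent of $w$. Setting $w=0$ shows that it is linear. Thus $S=\gamma u_m$, which gives $\gamma=0$.

*The other cases.* Here
$$\psi_t=\psi_n+w\psi,\qquad w_t=-\iota vw+cw^2,$$
with $\iota=1$ for (I) and $\iota=0$ for (II). We use formal triangularisation, as in [15]. In the variables $\delta\psi$ and $\psi\,\delta w+\iota w\,\delta\psi$, the linearisation has the matrix

$$\begin{pmatrix}D^n+(1-\iota)w&1\\-\iota cw^2&l\end{pmatrix},\qquad l=2cw+(1-\iota)v.$$

A gauge transformation by a series $V=-\iota cw^2D^{-n}+\cdots$, found recursively, removes the lower left entry. The diagonal entries become $L=D^n+(1-\iota)w+V$ and $L'=l-V$.

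The transformed Fréchet derivative $\mathsf M$ of a symmetry satisfies the corresponding Lax equation, up to terms of order bounded independently of $m$. The lower left equation bounds the order of $\mathsf M_{21}$. Hence, up to such terms,
$$D_t\mathsf M_{11}=[L,\mathsf M_{11}],\qquad D_t\mathsf M_{22}=[L',\mathsf M_{22}].$$

The leading terms are $c_m(a)D^m$ and $c_m(0)D^m$. The coefficient of $D^{m-i}$ in either entry is a polynomial of weight $i$. At order $m-1$, the second equation makes $c_m(0)Dl$ a multiple of $v_1$. So $c_m(0)=0$ and $c_m(a)\ne0$.

Write $L=D^n+\sigma D^{n-j}+\cdots$, where $(\sigma,j)$ is $(w,n)$ or $(-cw^2,2n)$. The first equation gives
$$\mathsf M_{11}=c_m(a)\big(D^m+\tfrac mn\sigma D^{m-j}+\cdots\big).$$

At order $m-j$, products of non-constant coefficients do not yet occur. That order therefore gives $D_t\sigma\in\operatorname{Im}D$. But for $\iota=0$ we have $D_tw=cw^2$, and for $\iota=1$ the derivative $D_t(w^2)$ contains the term $-2u^nw^2$. Neither is a total derivative. ∎

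### 3.4 The case $4\alpha+\beta^2=0$

**Proposition 3.** *In this case an integrable system with $G\ne0$ is (I).*

*Proof.* Take $a=b=1$. Give the modes frequencies $\xi_i^n+\varepsilon_i$, where $\varepsilon_i^2=0$. Put
$$g_m=\sum\xi_i^m-X^m,\qquad g=g_n,\qquad h=g+\sum\varepsilon_i,\qquad l=m-n.$$

Equations (2) and (3) hold with $P=h^2$ and

$$H=\Theta h+\sum K_i\varepsilon_i,\qquad\Theta=c\,\frac{g_m}g-dX^l,\qquad K_i=d\xi_i^l-c\,\frac{g_m}g,$$

where $c=\gamma+\gamma'$ and $d=\gamma'$. The *scalar part* of a function is its value at $\varepsilon_i=0$. Its *top part* is the coefficient of $\prod\varepsilon_i$.

**Step 1. Three or more modes.** Let $Z$ be a component of $g=0$ along which $h^2\phi_I$ and $H\phi_I$ are regular.

Suppose $Z$ is nonlinear. If $c\ne0$ infinitely often, the Wronskian argument makes $H$ a unit for some $m$, so $\phi_I$ is regular. Otherwise SML, over the function field of $Z$, shows that the vectors $(\xi_1^l,\dots,\xi_k^l,X^l)$ span the whole space. Then each $\varepsilon_i\phi_I$ is regular, and only the top part can have a pole.

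Suppose $Z$ is the special line $\xi_1+\xi_2=0$. Either $H$ is a unit, or $\Theta$ is regular and $K_1K_2\ne0$ on $Z$. In the latter case
$$\varepsilon_3(H-\Theta h)^2=2K_1K_2\varepsilon_1\varepsilon_2\varepsilon_3$$
lies in the ideal $(H,h^2)$. Either way, the scalar part of $\phi_I$ is regular.

It now suffices to prove that $\phi_{12}$ is constant. Indeed, compare the system with (I) or with the linear system, and let $\Gamma$ be the lowest difference, of degree at least three. By weight, its symbol has the form $\Gamma_0+\sum\Gamma_i\varepsilon_i$.

The function $\Gamma_0/g^2$ has no poles and is divisible by $\prod\xi_i$, so it vanishes. Then $\Gamma_i/g^2$ has degree at most $-n$, with numerator divisible by $\prod_{j\ne i}\xi_j$. Its poles are at most three double lines, possible only for odd $n$. It vanishes too.

**Step 2. Two modes.** Write $\phi=\phi_{12}=A+B_1\varepsilon_1+B_2\varepsilon_2+C\varepsilon_1\varepsilon_2$, and put

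$$Y_i=gB_i,\qquad E=g^2C+Y_1+Y_2.$$

Equation (2) says that $g^2A/(xy)$ and $g(Y_1+2A)/y$ are polynomials. It also says that $E=R-2A-Y_1-Y_2$ for a constant $R$, which is zero if $s>0$. The components of $H\phi$ are

$$\Theta gA,\qquad\Theta(Y_i+A)+K_iA,\qquad U/g,\quad\text{where }U=\Theta E+K_1Y_2+K_2Y_1.\tag{13}$$

After multiplication by $X$ they are polynomials. The first is then divisible by $xy$, and those with $i=1,2$ by $y$ and $x$ respectively.

*At a root of $g$ with $xyX\ne0$.* Suppose $\Theta,K_1,K_2$ all vanish to the same order $o$, possibly negative. Then $A,Y_1,Y_2$ have poles of order at most $\max(o,0)$. Otherwise their leading coefficients would satisfy $Y_i=-A(1+K_i/\Theta)$, and $U$ would have the singular leading term $-2AK_1K_2/\Theta$.

*At a root with $QxyX\ne0$.* If $c\ne0$ infinitely often, Lemma 1 makes $H$ a unit for some $m$. Otherwise $o=0$, and $x^lY_2+y^lY_1=X^lE$ at the root for infinitely many $l$, so SML applies. In both cases $A$ is regular, and $Y_1,Y_2,E$ vanish.

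*At $Q=0$, for $n\equiv\pm1\pmod6$.* Fix $xyX=-1$ and consider the point $(x,y,X)=(\omega,\bar\omega,-1)$. The logarithmic derivatives of $x,y,X$ there are proportional to $\omega,\bar\omega,1$.

For any integer $m\ne1$, the function $g_m$ has a simple zero if $m\equiv5$, a double zero if $m\equiv1$, and no zero otherwise (all modulo 6). If $m\equiv n$, then $g_m/g$ is stationary, by cyclic symmetry in $x,y,-X$.

It follows that, for $m\ne n$, the three orders agree and $o\le1$. Call $(m,c,d)$ *critical* if $o=1$. This requires $c\ne0$ and one of the following.

* $m\equiv n$ and $d\ne0$, together with $cm=dn$ if $n\equiv5$.
* $n\equiv5$, $m\equiv1$ and $d=0$.

So $A$ and $Y_i$ have at most simple poles at $Q=0$, and none unless $(m,c,d)$ is critical.

*At $X=0$, for odd $n$.* If $H$ is a unit, $X\phi$ is regular. Otherwise a double pole of $A$ would give $Y_i\sim-2A$, and (13) would give $K_i=\Theta$ and $\Theta=K_1+K_2$. This forces $c=d=0$. So $A$ and $Y_i$ have at most simple poles.

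*At $x=0$, with $y=1$.* If $cm\ne dn$, then $\Theta$ is a unit and $\Theta+K_2=O(x)$. By (13), $A$ and $Y_1$ are regular, while $Y_2$ and $g^2C$ are $O(x)$.

If $cm=dn$, then $K_1=-d+O(x)$, and both $\Theta$ and $K_2$ equal $-dlx/2+O(x^2)$. Then (13) shows that $A$ is regular and $Y_2=O(x)$. Also $Y_1$ has at most a simple pole.

Altogether, $Y_1=yN/(xXQ)$ with $\deg N=3-s$, and $A$ has at most three poles. For even $n$, the poles at $XQ=0$ are absent.

The roots of $g$ with $QxyX\ne0$ are simple. There are $n-2$ of them for even $n$, and at least six for odd $n\ge9$. In these cases $Y_i=E=0$, so $\phi$ is constant. It remains to treat $n=5,7$.

**Step 3. Relations of non-positive order.** Formula (6) holds along $Q=0$ with $\varepsilon_4=h$, because $h^2\phi$ is regular there. Consider the following two expressions of the form $cy^m+dy^{m-n}\varepsilon_2$:

* $\kappa$, the value of $A+B_2\varepsilon_2$ at $x=0$, with $m=-s$;
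* $\chi$, the leading coefficient of $B_1+C\varepsilon_2$ at $x=0$, when this function has a pole there.

The proof of Lemma 3(b) shows that $H\phi$ is regular at $Q=0$ for each of these triples $(m,c,d)$. By Step 1, the top part of this statement for $\chi$ requires $c\ne0$ for infinitely many symmetries. We use it only when the symmetries are critical or satisfy $cm=dn$.

*The function $Y_1$ is regular at $x=0$.* Otherwise $C$ has a triple pole, so $\chi$ has $c=0$ and $l=3-2n-s$. Then $A$ and $Y_i$ are regular at $Q=0$. Thus $s\le1$ and $Y_1=yN/(xX)$, with $\deg N=1-s$ and $N(0,1)\ne0$.

Take the coefficient of $\varepsilon_1$ in $\phi_{123}$, with $\varepsilon_2=\varepsilon_3=0$. It has no pole on $Q(\xi_2,\xi_3)=0$. Replacing the blocks $12$ and $13$ by modes, as in (6), shows that its polar part at $\xi_1=0$ is that of

$$B_1(\xi_1,\xi_2)A(\xi_1+\xi_2,\xi_3)+Y_1(\xi_1,\xi_2)B_1(\xi_1+\xi_2,\xi_3)+(2\leftrightarrow3).$$

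Hence $(x^{1-s}Y_1+y^{1-s}Y_2)/g$ is regular at $Q=0$.

For $s=1$ the numerator is a multiple of $(x^2+y^2)/(xyX)$, so this fails. For $s=0$ and $N=c_1x+c_2y$, it is $((2c_1-c_2)xy+c_2Q)/X$. This forces $n=5$ and $c_2=2c_1\ne0$.

Then $\kappa$ has $d\ne0$. It has $c=0$, since otherwise $\phi$ would be regular at $Q=0$. So $x^lY_2+y^lY_1=X^lE$ at $Q=0$ for both $l=-5$ and $l=-7$. Subtraction gives $Y_1=Y_2$ there, whence $c_1=0$, a contradiction.

*The function $g^2C$ vanishes at $x=0$.* Otherwise $\chi$ has $c=0$ and $l=2-2n-s$, and again $A$ and $Y_i$ are regular at $Q=0$.

If $s>0$, then $Y_i=0$, and $U=0$ at $Q=0$ gives $A=E=0$. If $s=0$, then $Y_1=c_1y/X$ and $E$ is constant. Since $l+1\equiv\pm1\pmod6$, the condition $U=0$ gives $E=c_1$. In both cases $C=0$, a contradiction.

*In fact $C=0$.* We now have $g^2C=xyN/(XQ)$ with $N$ symmetric of degree $1-s$. If $N\ne0$, there is a pole at $Q=0$, so $\chi$ is critical. But $\chi$ has $d\ne0$ and $l=1-2n-s$, which is not divisible by 6 for $s\le1$.

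**Step 4. The last candidate.** We have
$$A=\tfrac12R-Y_1-Y_2,\qquad Y_1=\frac{yN}{XQ},\qquad\deg N=2-s.$$

Suppose $N\ne0$. Then $B_1$ has a pole at $Q=0$. For even $s$ we must have $N(0,1)=0$. Otherwise $\chi$ would have even order and $c\ne0$, so $H$ would be a unit and $B_1$ regular.

Hence $s\le1$ and $Y_1$ has a pole at $Q=0$. So all symmetries are critical, and so is $\kappa$ unless it vanishes.

If $s=1$ and $N=c_1x+c_2y$, then $\kappa$ has $(m,c,d)=(-1,-c_2,-c_1/n)$. This forces $n=5$ and $c_2=-c_1$. On the other hand,
$$U=d(x^l-X^l)Y_2+d(y^l-X^l)Y_1$$
must vanish at $Q=0$. The logarithmic derivatives in Step 2 turn this into $N(x,y)=N(y,x)$ at that point, a contradiction.

If $s=0$, then $\kappa=0$. Up to a factor,

$$A=-\frac{xy}Q,\qquad Y_1=\frac{xy^2}{XQ},\qquad C=0.$$

Consider the terms of $G_{123}$ and $S_{123}$ containing the block $12$. They are linear in $X_{12}\phi_{12}$ and $T_{12}\phi_{12}$, which have at most simple poles at $X_{12}=0$.

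Their coefficients are read off from $h^2\phi$ and $XH\phi$ as the first momentum tends to zero. They vanish at $X_{12}=0$, because $A$ and $B_2$ are $O(x)$, $B_1$ is regular and $C=0$.

Step 1 therefore applies, and the scalar part of $\phi_{123}$ has no pole on special lines. By (6), its residue on $Q(\xi_2,\xi_3)=0$ has a pole at $(-\omega,\omega,\bar\omega)$. No other polar line passes through this point, a contradiction.

Thus $N=0$, and $\phi$ is constant. ∎

Propositions 1–3 prove the Theorem.

## Summary

For $n\ge4$, the integrable systems (1) are the two Cole–Hopf families and five systems of order ten. With the lists of [1] for $n=2,3$, which we have not re-derived, the even order classification now covers all orders. The two configurations that survive in Section 3.2 lead to fifth order hierarchies, in keeping with the appearance of $G_2^{(1)}$ and $D_4^{(3)}$ at that order in [6].

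The proof assumes a positive integer weight of $u$. For $\alpha=0$ it also requires the symmetries in the hierarchy to have non-zero linear parts, as in [1]. Zero and fractional weights are not treated.
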